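\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,cite}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\supp{\operatorname{supp}}

\begin{document}
\begin{center}
{\Large\bf Poincar\'e Polynomials of Regular Bruhat Intervals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{A{\scriptsize BSTRACT}.}
A Bruhat interval is regular if every vertex of its Bruhat graph has degree equal to the length of the interval. In a Weyl group, this means that the corresponding Richardson variety is rationally smooth. We extend the Kostant--Macdonald product formula to all regular intervals in finite Coxeter groups with no factor of type $F_4$, $H_3$ or $H_4$. The formula follows from a stronger statement: the cohomology ring of such an interval is a complete intersection.

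\section{Introduction}

Let $W$ be a finite Coxeter group with reflection representation $V$ and longest element $w_0$. Write $\alpha_t$ for the positive unit root of a reflection $t$, and $t_\alpha$ for the reflection in a root $\alpha$. The Bruhat graph of an interval $X=[u,v]$ joins $x$ and $tx$, whenever both lie in $X$, by an edge with label $\alpha_t$. Set $\ell=\ell(v)-\ell(u)$ and
\[P_X(q)=\sum_{x\in X}q^{\ell(x)-\ell(u)},\qquad [m]=1+q+\cdots+q^{m-1}.\]
We call $X$ \emph{regular} if every vertex has exactly $\ell$ neighbors. By the Carrell--Peterson criterion \cite{Car}, this holds if and only if the Kazhdan--Lusztig polynomials $P_{u,v}$ and $P_{w_0v,w_0u}$ both equal 1. For a Weyl group, it holds if and only if the Richardson variety of $X$ is rationally smooth, see \cite{KWY}.

Kostant \cite{Kos} and Macdonald \cite{Mac} expressed the Poincar\'e polynomial of a Weyl group as a product over the positive roots. Their formula extends to smooth Schubert varieties.

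\begin{theo}[\mdseries{Akyildiz--Carrell \cite{AC1,AC2}}]\label{AC}
If the Schubert variety of $w$ is smooth, then
\[P_{[e,w]}(q)=\prod_{t\le w}\frac{[\mathrm{ht}(t)+1]}{[\mathrm{ht}(t)]},\]
where $t$ runs over reflections and $\mathrm{ht}(t)$ is the height of the corresponding root.
\end{theo}

For regular lower intervals in Weyl groups, factorizations were obtained type by type by Gasharov \cite{Gas}, Billey \cite{Bi1}, and Oh and Yoo \cite{OY}, see also Slofstra \cite{Slo}. When $u\ne e$, product formulas are known for particular families. These include smooth toric Richardson varieties \cite{LMP,GG} and certain components of Springer fibers \cite{KP}. Fan and Guo \cite{FG} factored the Poincar\'e polynomials of odd diagram classes, and asked how far these intervals resemble rank-symmetric lower intervals.

We show that regularity alone forces a product formula. List the neighbors of $u$ in $X$ as $t_1u,\ldots,t_\ell u$ in weakly increasing order of length, put $\alpha_i=\alpha_{t_i}$, and define the \emph{heights}
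\begin{equation}\label{height}
h_i=i-\#\{\mathrm{span}(\alpha_i,\alpha_j)\colon j<i\}.
\end{equation}

\begin{theo}\label{main}
Assume that $W$ has no irreducible factor of type $F_4$, $H_3$ or $H_4$. For every regular interval $X$ in $W$,
\[P_X(q)=\prod_{i=1}^{\ell}\frac{[h_i+1]}{[h_i]}.\]
If $W$ is simply laced, then $h_i=(\ell(t_iu)-\ell(u)+1)/2$.
\end{theo}

Thus $P_X(q)$ is a product of cyclotomic polynomials, and it is determined by the edges at $u$. Let $n_j$ be the number of heights equal to $j$. Then $P_X(q)=\prod_j[j+1]^{n_j-n_{j+1}}$, so $P_X(q)$ is a product of factors $[m]$ exactly when $n_1\ge n_2\ge\cdots$.

Let $S=\mathrm{Sym}(V)$, with $V$ in degree 1. The structure algebra of $X$ is
\[Z(X)=\{f\colon X\to S\mid f(x)\equiv f(tx)\bmod \alpha_t\ \text{for every edge}\}.\]
We call its elements sections. We call $Z(X)$ a \emph{complete intersection} if it is the quotient of a graded polynomial ring $S[Y_1,\ldots,Y_m]$ by $m$ homogeneous elements.

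\begin{theo}\label{CI}
Under the hypotheses of Theorem \ref{main}, $Z(X)$ is a complete intersection.
\end{theo}

\begin{coro}\label{geo}
Let $G$ be a complex semisimple group with no factor of type $F_4$. The real cohomology ring of every rationally smooth Richardson variety in a flag variety $G/P$ is a complete intersection.
\end{coro}

\noindent{\bf Remark.} Two phenomena absent from lower intervals occur here.
\begin{itemize}
\item[(1)] In $B_3$, the signed permutations with one or two negative entries form a regular interval with heights $1,1,1,2,2,2,3$. Its Poincar\'e polynomial $[3]^2[4]$ has no factor $[2]$ in its factorization into the $[m]$.
\item[(2)] In $D_5$, the signed permutations with $x(5)\ne\pm5$ form a regular interval with Poincar\'e polynomial $[2][4]^3[6]^2/[3]$. This is not a product of factors $[m]$.
\end{itemize}
We do not settle the groups $F_4$, $H_3$ and $H_4$.

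The proof is an induction on the dimension of the span of the labels. It needs no case analysis in dimension five or more. Several ingredients are borrowed. The reduction to faces of a labelled graph follows Guillemin and Zara \cite{GZ}, and the heights are suggested by the addition of hyperplanes in \cite{ABCHT}. The restriction arguments go back to Horrocks \cite{Hor} and were applied to arrangements by Yoshinaga \cite{Yos}. Euler's identity is used as in Chevalley's theorem on invariants \cite{Che}.

Section \ref{Pre} describes the structure algebra and the faces of a regular interval. Section \ref{SS3} attaches a module to each vertex and derives a criterion for complete intersections. The theorems are proved in Section \ref{SS4}. Section \ref{SS5} returns to odd diagram classes and to the groups left open.

\section{Preliminaries}\label{Pre}

From now on, $X=[u,v]$ is regular and $Z=Z(X)$. The \emph{level} of $x$ is $\rho(x)=\ell(x)-\ell(u)$, and the elements of level 1 are the atoms. Deodhar's inequality \cite{Dy2} says that $x$ has at least $\rho(x)$ lower and at least $\ell-\rho(x)$ upper neighbors in $X$. By regularity, both bounds are attained. Let $\A_x$ be the set of labels at $x$. The \emph{dual} interval $[vw_0,uw_0]$ has the same labelled graph, with the order reversed.

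\begin{lem}\label{basis}
The $S$-module $Z$ has a basis $\{\xi_x\colon x\in X\}$, where $\xi_x$ is homogeneous of degree $\rho(x)$, $\xi_x(y)\ne0$ if and only if $y\ge x$, and $\xi_x(x)$ is the product of the labels of the lower edges at $x$.
\end{lem}

\pf The algebra $Z(W)$ contains Schubert classes $\sigma_x$, homogeneous of degree $\ell(x)$, with $\sigma_x(y)\ne0$ exactly when $y\ge x$, see \cite{KK,Bi2}. Each $y\in X$ has exactly $\ell(u)$ lower neighbors in $W$ that lie outside $X$. For $x\in X$, the class $\sigma_x$ vanishes at these, so $\sigma_x(y)$ is divisible by the product of their labels. By degree, $\sigma_u(y)$ is a nonzero scalar multiple of this product.

Hence $\sigma_x/\sigma_u$ has polynomial values on $X$. It is a section, because $\sigma_u(y)$ is prime to all labels in $\A_y$. Its value at $x$ has degree $\rho(x)$ and is divisible by the $\rho(x)$ lower labels, so a scalar multiple of it serves as $\xi_x$. If $x$ is minimal in the support of a section $f$, then $\xi_x(x)$ divides $f(x)$. This gives the basis property. \qed

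The last step also shows that sections on an order ideal of $X$ extend to $X$. The dual interval gives a second basis. So $P_X(q)$ is palindromic, and $Z$ has a basis element $\xi^u$ of degree $\ell$ supported at $u$ alone.

Let $L\subseteq V$ be spanned by roots, and let $W_L$ be the parabolic subgroup generated by the reflections with roots in $L$. By Dyer \cite{Dy1}, each coset $W_Ly$ has a least element $y_0$, and $w\mapsto wy_0$ identifies the directed labelled Bruhat graphs of $W_L$ and $W_Ly$. An \emph{$L$-face} of $X$ is a connected component of the graph obtained by deleting the edges with labels outside $L$. It is \emph{proper} if $L\ne V$.

\begin{lem}\label{face}
Every $L$-face $F$ is a regular interval of $W_L$.
\end{lem}

\pf Along an edge of $F$ with label $\alpha$, the values of $\sigma_u$ are products of roots, congruent and nonzero modulo $\alpha$. So the number $n$ of their factors in $L$ is constant on $F$. Hence $wy_0\in F$ has $\ell_L(w)-n$ lower neighbors in $F$, where $\ell_L$ is the length in $W_L$. Dually, it has $n'-\ell_L(w)$ upper neighbors for a constant $n'$.

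If $y$ has no lower neighbor in $F$, then $\xi_y(y)$ is nonzero modulo the prime ideal $(L)$. Every section is constant on $F$ modulo $(L)$, so all of $F$ lies above $y$. Thus $F$ has a unique source, and dually a unique sink. The interval of $W_L$ between them is connected and contained in $X$, so it equals $F$. It has length $n'-n$, which is the degree of $F$. \qed

The \emph{rank} $r$ of $X$ is the dimension of the span of its labels. By Lemma \ref{face}, we may and do assume that this span is $V$. Then $\A_x$ spans $V$ for each $x$, since the face it spans has degree $\ell$. Two adjacent edges lie in a unique face of rank 2, called a 2-face. It is a dihedral interval of some length $k\ge2$, with graph $K_{k,k}$. If $\p$ is a prime of $S$ and $L$ is the span of the roots in $\p$, then
\begin{equation}\label{loc}
Z_\p=\prod_F Z(F)_\p,
\end{equation}
where $F$ runs over the $L$-faces.

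For $\lambda\in V$, the map $f_\lambda(x)=x\lambda$ is a section of degree 1. Let $\wp_x$ be the ideal of sections vanishing at $x$, and put $S_x=Z/\wp_x\cong S$.

\begin{lem}\label{two}
Let $r=2$ and $\ell=k$, and let $p,p'$ be the atoms.
\begin{itemize}
\item[(1)] The $S$-algebra $Z$ is generated by the $f_\lambda$. It is the complete intersection of a nondegenerate quadric and a form of degree $k$.
\item[(2)] A section in $\wp_u^2$ that vanishes at $p$ and $p'$ is a multiple of $\xi_p\xi_{p'}$.
\end{itemize}
\end{lem}

\pf The $f_\lambda$ generate the coordinate ring of the union of the graphs of the $2k$ orthogonal maps $x\in X$. These graphs are lines on a smooth quadric surface, $k$ from each ruling. Their union is cut out on the quadric by $k$ planes. So this ring has Hilbert series $[2][k]/(1-q)^2$, as does $Z$. This proves (1).

For (2), use the generators $\xi=\xi_p$ and $\xi'=\xi_{p'}$, and put $\alpha=\xi(p)$ and $\alpha'=\xi'(p')$. The quadric vanishes at $u,p,p'$, so it has the form $c\,\xi(\xi-\alpha)+c'\xi'(\xi'-\alpha')+c''\xi\xi'$. Nondegeneracy gives $cc'\ne0$. Hence $\xi^2(\xi-\alpha)\in(\xi\xi')$. Write the given section as $g\xi^2+g'\xi'^2$ modulo $\xi\xi'$. Then $g(p)=0$, so $g\in(\xi-\alpha,\xi')$ and $g\xi^2\in(\xi\xi')$. The same applies to $g'\xi'^2$. \qed

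By (1), a section of degree 1 is constant on a 2-face once it is constant on two adjacent edges of that face. We refer to this as the \emph{two-edge rule}.

\section{A criterion for complete intersections}\label{SS3}

Let $\m$ be the irrelevant ideal of $S$ and $U=\operatorname{Spec}S\setminus\{\m\}$. We regard graded $S$-modules as sheaves on $U$. Recall that $H^i(U,S)=0$ for $1\le i\le r-2$. In this range, $H^i(U,\E)$ has finite length whenever $\E$ is finitely generated and locally free on $U$.

\subsection{The module of a set of labels}

Let $\A$ be a set of positive roots. Grade $\bigoplus_{\alpha\in\A}S/(\alpha)$ so that its generators have degree 1. Let $J(\A)$ be the submodule of tuples $(\theta(\alpha))_\alpha$, where $\theta\colon V\to S$ is linear. Let $N(\A)$ be the submodule of tuples whose restriction to $\A\cap\Pi$ lies in $J(\A\cap\Pi)$ for every plane $\Pi$.

The cokernel of the inclusion defining $J(\A\cap\Pi)$ is extended from a module of finite length over $\mathrm{Sym}(\Pi)$. Therefore $N(\A)_\p=N(\A\cap\p)_\p$, and $N(\A)/J(\A)$ has codimension at least 3. For $r\ge3$, it also follows that $N(\A)$ has depth at least 2, so $N(\A)=\Gamma(U,N(\A))$. If $\A$ defines a free arrangement \cite{OT}, then $J(\A)$ has projective dimension 1, and so $N(\A)=J(\A)$.

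Order $\A$ as $\alpha_1,\alpha_2,\ldots$, and let $\A^i$ consist of the first $i$ roots. Define $h_i=h(\alpha_i)$ by \eqref{height}, and define $n_j$ as before. Equivalently,
\[h_i=1+\sum_\Pi(|\A^i\cap\Pi|-2),\]
summed over the planes spanned by $\alpha_i$ and an earlier root. The number
\[\tau(\A)=\sum_i(h_i-1)=\sum_\Pi\binom{|\A\cap\Pi|-1}{2}\]
does not depend on the order. Here $\Pi$ runs over the planes spanned by two roots of $\A$.

\begin{lem}\label{kernel}
The kernel of $N(\A^i)\to N(\A^{i-1})$ is a free $S/(\alpha_i)$-module on one generator of degree $h_i$.
\end{lem}

\pf Let $\A^i\cap\Pi=\{\beta_1,\ldots,\beta_{k-1},\alpha_i\}$ with $k\ge2$. The linear maps $\theta\colon\Pi\to S$ with $\theta(\beta_j)\in(\beta_j)$ for all $j$ form a free module. A basis is given by the inclusion and $\beta_2\cdots\beta_{k-1}\phi$, where $\phi\in\Pi^*$ is nonzero and kills $\beta_1$. So $\Pi$ requires the last component of an element of the kernel to be divisible by $\beta_1^{k-2}$ modulo $\alpha_i$. These factors are coprime for different planes. \qed

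Call the order \emph{exact} if all the maps in Lemma \ref{kernel} are surjective. Then $N(\A)$ has projective dimension 1 and Hilbert series $\sum_iq^{h_i}/(1-q)^{r-1}$. Every order on a coplanar set is exact. Hence for $r=3$ and any $\A$,
\begin{equation}\label{HP}
\dim N(\A)_j=|\A|\,j-\tau(\A)\qquad\text{for large }j.
\end{equation}

\begin{lem}\label{exact}
Let $r\ge4$. If an order on $\A$ is exact on $\A\cap L$ for every proper subspace $L$, then it is exact.
\end{lem}

\pf The maps in Lemma \ref{kernel} are surjective on $U$, and $H^1(U,S/(\alpha_i))=0$. \qed

\begin{lem}\label{count}
Suppose that the order is exact and that $N(\A)/J(\A)$ has codimension at least $c$. Let $d$ be the largest degree of a minimal generator of $N(\A)$. If $d\ge2$, then $n_d\ge c$, and $n_j\ge c-1$ for $1\le j<d$.
\end{lem}

\pf A minimal presentation of $N(\A)$ is square. Let $w_i$ be the degrees of the generators and $d_i$ those of the relations. Then
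\begin{equation}\label{degrees}
\sum_i q^{w_i}-\sum_i q^{d_i}=(1-q)\sum_iq^{h_i},
\end{equation}
so $n_j=\#\{i\colon d_i>j\}-\#\{i\colon w_i>j\}$. For $1\le j<d$, divide $N(\A)$ by its elements of degree at most $j$. The quotient is nonzero and has codimension at least $c$. It is presented by the generators with $w_i>j$ and the relations with $d_i>j+1$. The Eagon--Northcott bound for ideals of maximal minors gives
\[\#\{i\colon d_i>j+1\}-\#\{i\colon w_i>j\}\ge c-1.\]
This yields $n_j\ge c-1$, and for $j=d-1$ it yields $n_d\ge c$. \qed

Now put $N_x=N(\A_x)$, $\tau(x)=\tau(\A_x)$ and $M_x=\wp_x/\wp_x^2$. For a section $f$, set
\[\partial_xf=\left(\frac{f(t_\alpha x)-f(x)}{\alpha}\bmod\alpha\right)_{\alpha\in\A_x}.\]
This map kills $\wp_x^2$, and $\partial_xf_\lambda=(-2\langle x\lambda,\alpha\rangle)_\alpha$. By Lemma \ref{two}, it induces a map $\partial_x\colon M_x\to N_x$ whose image contains $J(\A_x)$.

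\begin{lem}\label{iso}
If $Z$ is a complete intersection, then $\partial_x\colon M_x\to N_x$ is an isomorphism. If moreover $\A_u$ has an exact order, then $P_X(q)=\prod_i[h_i+1]/[h_i]$.
\end{lem}

\pf The module $M_x$ is torsion and has a square presentation, so it is Cohen--Macaulay of codimension 1. For $r\le2$, the map is surjective and both modules have multiplicity $\ell$, so it is bijective. For general $r$, it is therefore bijective in codimension 2, by \eqref{loc}. It is injective because $M_x$ is unmixed. At a minimal prime of the cokernel, $M_x$ would have depth at least 2 and $N_x$ depth at least 1, which is impossible.

If $Z$ has generators of degrees $w_i$ and relations of degrees $d_i$, then so has $M_u$. Thus \eqref{degrees} holds, and the formula follows from $P_X(q)=\prod_i(1-q^{d_i})/(1-q^{w_i})$. \qed

\subsection{From one vertex to the whole interval}

In this subsection we assume that $r\ge3$, that every proper face has a complete intersection structure algebra, and that $\A_u$ has an exact order. By \eqref{loc} and Lemma \ref{iso}, $M_x=N_x$ on $U$. So the cokernel $K_x$ of $\partial_x$ has finite length.

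Write $Z=R/I$ with $R=S[Y_1,\ldots,Y_m]$, where $Y_i$ maps to a homogeneous element of $\wp_u$ of degree $w_i>0$. On $U$, the conormal module $\mathcal I=I/I^2$ is locally free of rank $m$ over $Z$. Put $\E_x=\mathcal I\otimes_ZS_x$. Since $M_x$ is torsion, the sequence
\begin{equation}\label{con}
0\longrightarrow\E_x\longrightarrow\bigoplus_iS(-w_i)\longrightarrow M_x\longrightarrow0
\end{equation}
is exact on $U$. Hence $K_x\cong H^1(U,\E_x)$, and $E_x=\Gamma(U,\E_x)$ is the kernel of the map from $\bigoplus_i S(-w_i)$ to $N_x$. If $x$ and $y$ are joined by an edge with label $\alpha$, then
\begin{equation}\label{edge}
\E_x/\alpha\E_x=\E_y/\alpha\E_y.
\end{equation}

We shall use a form of Euler's identity. Let $T_1,\ldots,T_r$ be a basis of $V$, and let a bar denote the substitution $Y=0$. Consider a homogeneous 1-form $\omega=\sum a_i\,dY_i+\sum b_j\,dT_j$ of degree $n$ with all $\bar b_j=0$. Its coefficients may lie in a localization of $R$ at a homogeneous element of $S$. Define
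\[\iota\omega=\sum_iw_ia_iY_i+\sum_jb_jT_j,\quad D(\omega)=(\bar a_i)_i,\quad
D_j(\omega)=\left(\overline{\frac{\partial b_j}{\partial Y_i}}-\frac{\partial\bar a_i}{\partial T_j}\right)_i.\]
Since $\bar a_i$ has degree $n-w_i$, we have
\begin{equation}\label{euler}
D(d\,\iota\omega)=nD(\omega)+\sum_jT_jD_j(\omega).
\end{equation}
Call $\omega$ \emph{null} if it is a sum of forms $g\,df$ and $f\eta$ with $f\in I$. On such a summand, $D$ and $D_j$ are multiples of $D(df)$. So for null $\omega$, we have $\iota\omega\in I$, and $D(\omega)$ and $D_j(\omega)$ are sections of $\E_u$.

By Lemma \ref{basis}, the $Z$-module $\wp_u$ has a filtration whose quotients are shifts of the $S_x$ with $x\ne u$.

\begin{prop}\label{all}
If $K_x=0$ for all $x$, then $Z$ is a complete intersection.
\end{prop}

\pf The filtration gives $H^1(U,\mathcal I\otimes\wp_u)=0$. So each nonzero homogeneous $a\in E_u$, say of degree $n>0$, lifts to $\Gamma(U,\mathcal I)$. The differential of the lift is a section over $U$ of the free module $Z\otimes_R\Omega_{R/\mathbb R}$. It is therefore represented by a polynomial 1-form $\omega$ that is locally null on $U$ and satisfies $D(\omega)=a$. Then $f=\iota\omega$ lies in $I$, and $D(df)\equiv na\pmod{\m E_u}$ by \eqref{euler}. By Nakayama's lemma, $f\mapsto D(df)$ maps $I$ onto $E_u$.

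Since $N_u$ has projective dimension 1, $E_u$ is free of rank $m$. Choose homogeneous $f_1,\ldots,f_m\in I$ mapping to a basis, write $f_k=\sum_ia_{ki}Y_i$, and put $\Delta=\det(a_{ki})$. In $Z$, the element $\Delta$ annihilates $\wp_u$, so it is supported at $u$. Its value at $u$ is the determinant of a presentation of $N_u$, which is nonzero of degree $\ell$. Thus $\Delta$ is a nonzero scalar multiple of $\xi^u$, and it survives in $Z/\m Z$.

Hence the maximal ideal of $Z/\m Z$ has nonzero zeroth Fitting ideal. Wiebe's criterion \cite[Theorem 2.3.16]{BH} says that a local ring with this property is a complete intersection. Since $Z$ is free over $S$, it is a complete intersection too. \qed

\begin{prop}\label{crit}
The algebra $Z$ is a complete intersection in each of the following cases:
\begin{itemize}
\item[(1)] $r=3$, $K_u=0$, and $\tau(u)\le\tau(x)$ for all $x$;
\item[(2)] $r\ge4$ and $K_u=0$;
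\item[(3)] $r\ge5$.
\end{itemize}
In case (1), $\tau$ is constant on $X$.
\end{prop}

\pf In each case we propagate information from $u$ along edges and then apply Proposition \ref{all}. Let $x,y$ be joined by an edge with label $\alpha$.

(1) Suppose that $K_x=0$ and $\tau(x)=\tau(u)$. By \eqref{edge}, $E_y/\alpha E_y$ embeds in $E_x/\alpha E_x$, and the cokernel is a shift of the kernel of $\alpha$ on $K_y$. Let $\kappa$ be its length. In large degrees, the Hilbert function of $E_x$ exceeds that of $E_y$ by $\kappa$. So \eqref{HP} gives $\tau(y)=\tau(x)-\kappa$, and $\kappa=0$ by minimality. Since $K_y$ has finite length, $K_y=0$.

(2) Suppose that $K_x=0$ and $E_x$ is free, as is the case for $x=u$. Then $H^1(U,\E_x/\alpha\E_x)=0$. By \eqref{edge}, $\alpha$ acts surjectively on $K_y$, so $K_y=0$. Hence $E_y/\alpha E_y=E_x/\alpha E_x$ is free over $S/(\alpha)$, and $E_y$ is free.

(3) We first claim that $H^i(U,\E_x)=0$ for all $x$ and $2\le i\le r-2$. For $x=u$, this follows from \eqref{con}, since $N_u$ has depth $r-1$. If it holds for $x$, then $H^i(U,\E_y/\alpha\E_y)=0$ for $2\le i\le r-3$. So $\alpha$ is surjective on $H^i(U,\E_y)$ for these $i$. As $r-3\ge2$, it is also injective on $H^{r-2}(U,\E_y)$. These modules have finite length, and the claim follows. In particular, $H^1(U,M_x)=0$ for all $x$.

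Let $\Omega=\Omega_{Z/\mathbb R}$. Then $\Omega\otimes_ZS_x=\Omega_{S/\mathbb R}\oplus M_x$, and $\mathrm{Tor}_1^Z(\Omega,S_x)$ vanishes on $U$ by the injectivity in \eqref{con}. The filtration of $\wp_u$ now shows that $\Gamma(U,\Omega)$ maps onto $\Omega_{S/\mathbb R}\oplus N_u$. Given homogeneous $g\in N_u$ of degree $n>0$, lift $(0,g)$ to $\Gamma(U,\Omega)$.

Locally the lift is represented by a form $\omega$ with all $\bar b_j=0$, unique up to null forms. So the local sections $\iota\omega$ glue to an element $f\in\wp_u$, and the classes of the $D_j(\omega)$ glue to elements $g_j\in N_u$. By \eqref{euler}, $\partial_uf=ng+\sum_jT_jg_j$. Nakayama's lemma gives $K_u=0$, and (2) applies. \qed

\subsection{Sections of low degree}

An order on $\A_u$ is \emph{admissible} if it extends the Bruhat order on the elements $t_\alpha u$. It induces an admissible order on every face through $u$. Fix such an order. Let $\supp x$ be the set of atoms below $x$, and put $\supp\alpha=\supp t_\alpha u$. For a set $A$ of atoms, let $X_A$ be the order ideal $\{x\colon\supp x\subseteq A\}$. Two atoms are \emph{linked} if they span with $u$ a 2-face of length at least 3.

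\begin{lem}\label{atoms}
\begin{itemize}
\item[(1)] $X_A$ lies in the face through $u$ spanned by the labels of $A$, and equals it if $|A|=2$.
\item[(2)] $|\supp\alpha|\le h(\alpha)$ for $\alpha\in\A_u$.
\item[(3)] There are $n_1$ atoms, $n_2$ linked pairs, and $\binom{n_1}2+n_2$ elements of level 2.
\item[(4)] If an atom $p$ is linked to no atom, then every 2-face containing $u$ and $p$ has length 2.
\end{itemize}
\end{lem}

\pf (1) The labels of a 4-cycle are coplanar, because $tt'$ determines the plane of $\alpha_t$ and $\alpha_{t'}$. An element of level at least 2 is the top of an interval of length 2, which is a 4-cycle. The inclusion follows by induction on the level. If $|A|=2$ and $p\notin A$ is an atom, then $\xi_p$ vanishes on the face by the two-edge rule. This gives equality.

(2) Let $x=t_\alpha u$, and suppose that exactly $j$ planes contain $\alpha$ and another lower label at $x$. In each corresponding 2-face, $x$ lies above both atoms of the face, so $h(\alpha)\ge j+1$. Let $f$ be a real combination of the $\xi_p$ with $p\in\supp x$. By the two-edge rule, $j+1$ linear conditions make $f$ constant on all lower edges at $x$.

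This property passes from a vertex $y$ to each lower neighbor $y'$. Indeed, the 2-face containing a path $y''<y'<y$ has two lower edges at $y$. So $f$ is constant on $[u,x]$, and $f=0$. Thus $|\supp x|\le j+1$.

(3) An atom of $X$ is first or second in each of its planes, so it has height 1. If $|\supp\alpha|=2$, then by (1) all lower edges at $t_\alpha u$ lie in one 2-face. Only that face contributes to $h(\alpha)$, and its heights are $1,1,2,\ldots,k-1$. Now use (1) and (2).

(4) Put $\alpha=\xi_p(p)$. The section $\xi_p(\xi_p-\alpha)$ is a real combination of the $\xi_y$ with $y>p$ of level 2. By (1) and the hypothesis, each such $\xi_y$ is a scalar multiple of $\xi_p\xi_{p'}$ for an atom $p'\ne p$. So $\xi_p\eta=0$ for a section $\eta$ of degree 1 with $\eta(u)\ne0$. On a 2-face of length at least 3 through $u$ and $p$, this is impossible, since the only quadratic relation there is irreducible. \qed

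\begin{lem}\label{low}
Let $\A'$ be an initial segment of $\A_u$, and let $g\in N(\A')$ be homogeneous of degree $n$. Suppose that $n\le2$, or that $n=3$, $\A'=\A_u$, and all faces of rank at most 3 have complete intersection structure algebras. Then $g$ is the restriction of $\partial_uf$ for some $f\in\wp_u$.
\end{lem}

\pf By Lemma \ref{kernel}, an element of degree $n$ is determined by its components of height at most $n$. By Lemma \ref{atoms}(2), it is enough to match $g$ at the roots whose support has size at most $n$. We treat the sets $A$ with $|A|\le n$ in order of size. Thus we may assume that $g$ vanishes at all roots with support smaller than $A$.

We look for a combination of the $\xi_y$ with $\supp y=A$ that matches $g$ at the roots with support $A$. Such a combination does not affect any other root whose support has size at most $|A|$. For $|A|=1$, a multiple of $\xi_p$ works.

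For $|A|\ge2$, Lemmas \ref{iso} and \ref{atoms}(1) give a section $f$ on $X_A$ that vanishes at $u$ and matches $g$. For $p\in A$, the value $f(p)$ is divisible by $\xi_p(p)^2$. After subtracting multiples of the $\xi_p^2$, the section $f$ vanishes at the atoms.

If $|A|=3$, then $\partial_uf$ vanishes on each 2-face $X_{\{p,p'\}}$. By Lemmas \ref{iso} and \ref{two}(2), $f$ agrees there with a multiple of $\xi_p\xi_{p'}$, which we subtract. None of these corrections changes $\partial_uf$. Now $f$ vanishes on $X_B$ for all $B\subsetneq A$, so it is a combination of the required kind. \qed

\section{Proof of Theorems \ref{main} and \ref{CI}}\label{SS4}

Call $X$ \emph{good} if $Z$ is a complete intersection and every admissible order on $\A_u$ is exact. We prove by induction on $r$ that all regular intervals in the groups of Theorem \ref{main} are good. This class of groups is closed under taking parabolic subgroups.

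The case $r\le1$ is immediate, and $r=2$ is Lemma \ref{two}. If $W$ is reducible, then $X$ is a product of regular intervals, $Z$ is a tensor product, and the modules $N$ split as direct sums. So $X$ is good. For $r\ge5$, apply Lemma \ref{exact} and Proposition \ref{crit}(3). It remains to treat $A_3,B_3$ and $A_4,B_4,D_4$.

In $B_n$, let $s_0$ change the sign of the first entry of a signed permutation, and let $s_i$ swap entries $i$ and $i+1$. We abbreviate $s_1s_2s_0$ to $120$, and so on. The element $w_0=-1$ is central.

Let $\Pi$ be a plane spanned by roots. The set $X\cap W_\Pi u$ is convex in the Bruhat order of the dihedral group $W_\Pi$. So it is connected unless it consists of exactly two elements of the same length in $W_\Pi$. In that case we call $\Pi$ a \emph{gap}. A gap contains no root of $\A_u$, and a gap of a face through $u$ is a gap of $X$.

\begin{lem}\label{nogap}
There is no gap if $u=e$, or if $W=B_n$ and $u=s_{n-1}$.
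\end{lem}

\pf At a gap, $u$ has a lower edge in $W$ with label in $\Pi$. This excludes $u=e$. For $u=s_{n-1}$, the two elements would be the simple reflections of $W_\Pi$. Every plane spanned by roots contains a root of the standard subgroup $B_{n-1}$, and this root is simple for $W_\Pi$. Its reflection is not above $s_{n-1}$, a contradiction. \qed

\begin{prop}\label{three}
If $r=3$, then $X$ is good. If in addition $X$ has no gap, then $N_u=J(\A_u)$.
\end{prop}

\pf Both claims are clear for reducible $W$, so let $W$ be $A_3$ or $B_3$.

\emph{Step 1.} We show by induction on $i$ that $\A_u^i$ is exact and that $\partial_u$ maps onto $N(\A_u^i)$. Surjectivity for $i-1$ gives exactness for $i$.

Suppose that $N(\A_u^i)$ has a minimal generator of degree at least 3. Then $\A_u^i$ spans $V$, so it has at least three heights equal to 1. Lemma \ref{count} with $c=3$ gives $i\ge3+2+3$. But the arrangement $B_3$ is free, and by Terao's deletion theorem \cite{OT} it remains free when one root is deleted. This is a contradiction. So the module is generated in degrees at most 2, and Lemma \ref{low} completes the induction.

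Thus $K_u=0$, and the same holds for the dual interval. Lemma \ref{count} also shows that $N_u=J(\A_u)$ if $n_1=3$ and $n_2\le2$.

\emph{Step 2.} Let $\delta(x)$ count the vertices $z\ne x$ that have the same parity as $x$ and share no 2-face with it. Half of the vertices have this parity. A 2-face of length $k$ through $x$ contains $k-1$ of them besides $x$, and different 2-faces contain different ones. Hence
\begin{equation}\label{delta}
\frac{|X|}2=1+\binom\ell2-\tau(x)+\delta(x).
\end{equation}
So $\tau(u)$ is minimal if $\delta(u)=0$. Every rotation in $W$ lies in some $W_\Pi$. Therefore $\delta(u)=0$ if there is no gap.

By Proposition \ref{crit}(1), $Z$ is a complete intersection once $\tau(u)$ is minimal. In that case $\delta$ is constant. Also, by Lemma \ref{iso}, $N_x=J(\A_x)$ is then equivalent to $Z$ being generated by the $f_\lambda$, for any $x$. So it suffices to prove, for $X$ or its dual, that $\tau(u)$ is minimal and that either $\delta(u)>0$ or $N_u=J(\A_u)$.

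\emph{Step 3: $\ell\le5$.} If all heights are 1, then $\tau(u)=0$ is minimal and $|X|=2^\ell$ by Lemma \ref{iso}. Either $\ell=3$ and $N_u=J(\A_u)$, or $\delta(u)>0$.

Otherwise, the first root of height greater than 1 is coplanar with the labels of two atoms, so $n_2\ge1$. Five vectors spanning $V$ have $\tau\le3$. By Lemma \ref{atoms}(3), palindromicity and \eqref{delta}, there are four possibilities:
\[\begin{array}{c|c|c}
\text{heights}&\text{coefficients of }P_X&\delta(u)\\\hline
1,1,1,2&1,3,4,3,1&0\\
1,1,1,2,2&1,3,5,5,3,1&0\\
1,1,1,2,3&1,3,4,4,3,1&0\\
1,1,1,1,2&1,4,7,7,4,1&2
\end{array}\]
The first three rows are settled by Step 1.

In the last row, the two-edge rule shows that $\partial_x$ is injective on the real span of the four atom sections $\xi_p$. So the degree 1 part of $N_x$ has dimension at least 4, which forces $\tau(x)\le1$. Now count the pairs consisting of a lower and an upper edge at a common vertex. A 2-face of length 2 or 3 contains 2 or 8 such pairs, respectively. Thus
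\[116=\sum_x\rho(x)(5-\rho(x))=\sum_x\left(5-\frac{\tau(x)}6\right).\]
As $|X|=24$, we obtain $\tau(x)=1$ for all $x$.

\emph{Step 4: $\ell\ge6$.} Passing to the dual if necessary, assume that $\ell(u)\le\ell(w_0v)$. Then either $u=e$, or $W=B_3$, $\ell(u)=1$ and $\ell(w_0v)\le2$. If $u$ is $e$ or $s_2$, then $\delta(u)=0$ by Lemma \ref{nogap}. In both cases there are three atoms and two of them are not linked, so $N_u=J(\A_u)$.

For the other cases we use the following table. In each row, $z$ has more than $\ell(z)-\ell(y)$ lower neighbors above $y$, as one sees by deleting one letter from $z$. So no regular interval with bottom $y$ contains $z$.
\[\begin{array}{c|c|c|c}
y&z&\ell(z)-\ell(y)&\text{lower neighbors above }y\\\hline
1&1201&3&4\\
0&012010&5&6\\
01&01201&3&4\\
10&12010&3&4\\
02&01210&3&4
\end{array}\]
The element $w_0\cdot1201=01210$ lies above all elements of length at most 2. Hence $v\ge1201$, and $u\ne s_1$.

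Let $u=s_0$. Since $w_0\cdot012010=121$, the element $w_0v$ must involve $s_0$. So it is one of $0,01,10,02$. The elements below $w_0s_0$ are those with at most two negative entries. The last three rows, applied to the dual interval, therefore force $w_0v=s_0$.

Thus $X$ consists of the 36 elements with one or two negative entries. Multiplication by $w_0$, together with left and right multiplication by $\langle s_1,s_2\rangle$, acts transitively on $X$ and carries label sets to congruent ones. So $\tau$ is constant. The full system $B_3$ has $\tau=13$, and deleting a root lowers $\tau$ by at most 4. Hence $\tau\ge5$, and \eqref{delta} gives $\delta(u)>0$. \qed

\begin{prop}\label{four}
Every regular interval of rank 4 in $A_4$, $B_4$ or $D_4$ is good.
\end{prop}

\pf Exactness follows from Lemma \ref{exact}, for both $X$ and its dual. To show that $Z$ is a complete intersection, we may assume that $\ell(u)\le\ell(w_0v)$. By Lemma \ref{low} and Proposition \ref{crit}(2), it is enough to show that $N_u$ is generated in degrees at most 3.

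Suppose that the largest generator degree is $d\ge4$. We have $n_1\ge4$, and Lemma \ref{count} gives $n_2,n_3\ge2$ and $n_d\ge3$. Hence $\ell\ge11$ and $\tau(u)\ge15$. This excludes $A_4$, so $\A_u$ is obtained from the sixteen positive roots of $B_4$ by deleting $j=16-\ell\le5$ of them.

The system $B_4$ has $\tau=34$, and each of its roots satisfies $\sum_\Pi(k_\Pi-2)=6$, where $k_\Pi$ is the number of positive roots in a plane $\Pi$ through it. So all heights are at most 7. Deleting the roots one at a time gives
\begin{equation}\label{bound}
34-6j\le\tau(u)\le34-6j+\binom j2.
\end{equation}
The second inequality is strict if all the roots of some plane are deleted. In particular, $j=5$ is impossible.

We claim that $X$ has no gap. In $D_4$ we have $u=e$, so let $W=B_4$.

Case 1. $\ell=12$. A gap would give $\tau(u)\le15$ by \eqref{bound}, and this forces $n_1=5$ and $n_2=2$. Then some atom is linked to no other. By Lemma \ref{atoms}(4), its label lies in no plane with three roots of $\A_u$. But four deletions reduce the above sum from 6 to at least 2, a contradiction.

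Case 2. $\ell\ge13$. By Lemma \ref{nogap}, we may assume that $u\in\{s_0,s_1,s_2\}$, so that $\ell(w_0v)\le2$. Let $w'$ and $w''$ be the longest elements of $\langle s_0,s_1,s_2\rangle$ and $\langle s_1,s_2,s_3\rangle$. Every element of length at most 2 is below both $w_0w'=3210123$ and $w_0w''=0102103210$. Hence $v\ge w'$ and $v\ge w''$. The table above now excludes $s_0$ and $s_1$. The element $2132\le w''$ has four lower neighbors above $s_2$, which excludes $s_2$.

This proves the claim. By Proposition \ref{three}, $N_u/J(\A_u)$ now has finite length, so Lemma \ref{count} applies with $c=4$. As $\ell\le16$, it gives $d=4$ and
\[n_1\ge4,\qquad n_2\ge3,\qquad n_3\ge3,\qquad n_4\ge4.\]
Therefore $\tau(u)\le21+6(\ell-14)$, whereas \eqref{bound} gives $\tau(u)\ge22+6(\ell-14)$. This contradiction completes the proof. \qed

The induction is complete, and Theorem \ref{CI} follows. An order by weakly increasing length is admissible, so Lemma \ref{iso} gives the formula in Theorem \ref{main}. In a simply laced group, every 2-face has length 2 or 3. The lower edges at $t_iu$ other than the edge to $u$ then come in pairs, one for each plane in which $\alpha_i$ is third. Thus $\rho(t_iu)=2h_i-1$. This proves Theorem \ref{main}.

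\medskip
\noindent{\it Proof of Corollary \ref{geo}.} For a rationally smooth Richardson variety in $G/B$, cohomology agrees with intersection cohomology. So the torus action is equivariantly formal, and the cohomology ring is $Z/\m Z$ by \cite{GKM}. The preimage in $G/B$ of a rationally smooth Richardson variety $Y\subseteq G/P$ is again one. Its cohomology is free over $H^*(Y)$ by the Leray--Hirsch theorem. The complete intersection property descends along flat local homomorphisms \cite{Avr}. \qed

\section{Concluding remarks}\label{SS5}

\subsection{Odd diagram classes}

The partition of Fan and Guo \cite{FG} shows that Theorems \ref{main} and \ref{CI} apply to odd diagram classes. They divide a class of length $\ell$ into $m$ intervals of length $\ell-m+1$, according to the position of one value. Consecutive blocks differ by right multiplication by a transposition, so their Bruhat graphs are isomorphic. By \cite[Theorem 4.8]{BCT}, each permutation has a neighbor in every other block. This neighbor is unique, since the transposition is determined by the two positions. Repeating the partition on the last block, as in \cite[Section 4]{FG}, shows by induction that the class is regular. In particular, its Kazhdan--Lusztig polynomial is 1, as conjectured in \cite{FG}.

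\subsection{The remaining groups}

Sections \ref{Pre} and \ref{SS3} hold for every finite Coxeter group. The type of $W$ enters only in Propositions \ref{three} and \ref{four}. There we bound the generator degrees of $N_u$ and compare the values of $\tau$ in rank 3.

In $F_4$, all proper faces are good, and Lemma \ref{count} shows that both theorems hold for $\ell\le10$. The longer intervals would follow if $N_u$ were always generated in degrees at most 3. For $H_3$ and $H_4$, the case of rank 3 is already open. Each of these three groups is a finite problem, which we have not checked by computer. For infinite Coxeter groups the question is a real one: is the Poincar\'e polynomial of every regular Bruhat interval a product of cyclotomic polynomials?

\end{document}
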